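\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\st}{\leq_{\mathrm{st}}}
\newcommand{\dext}{\partial_{\mathrm{ext}}}
\newcommand{\pconn}{\overset{+}{\longleftrightarrow}}
\newcommand{\conn}{\longleftrightarrow}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of entropic repulsion to the middle layer}
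\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider integer-valued $\nabla\varphi$ height functions on $\Z^d$ between a floor at $-S$ and a ceiling at $S$, with an even and convex interaction energy $W$. Mihailescu and Peled showed that the Gibbs measure is unique and has exponentially decaying correlations
\begin{itemize}
\item at \emph{every temperature} when $d=2$;
\item at \emph{every temperature} in every dimension, for a class of Gaussian mixtures which contains $W(n)=|n|^p$, $1\le p\le2$;
\item at low temperatures in every dimension.
\end{itemize}
We give short proofs of these results. The first and third follow, with no random cluster representation, from one comparison: the \emph{maximal} state of the model lies below the \emph{minimal} state of a model symmetric about $\frac12$. For the second, an OSSS inequality containing only vertex terms lets us differentiate in the mass, so that no auxiliary family of measures is needed. The proofs also remove a strict convexity assumption and double the low temperature range.
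\end{abstract}

\section{Introduction}

An interface between two hard walls has the most room to fluctuate when it stays halfway between them. One therefore expects it to settle at the middle height and to forget its boundary condition. For integer-valued $\nabla\varphi$ height functions, Mihailescu--Peled~\cite{MP} proved that this happens at all temperatures: in two dimensions for every even and convex interaction, and in higher dimensions for a class which includes the Solid-On-Solid model and the integer-valued Gaussian free field. They also showed that convexity alone is not enough in high dimensions.

Our purpose is to simplify their proof. We keep their idea of comparing the model on $\{-S,\dots,S\}$ with a model on $\{-S+1,\dots,S\}$, whose heights can be reflected about $\frac12$. In~\cite{MP} both models carry the maximal boundary condition, and much of the work goes into showing that a weak downward field overcomes that boundary condition. We instead compare the two \emph{minimal} states, and then use the classical fact that the minimal and maximal states coincide for almost every magnetic field. This places the maximal state of the confined model below the minimal state of an exactly symmetric model. There the positive heights form the minority phase, and they can be treated as in the Ising model.

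\subsubsection*{Related literature}

The confined model was studied by Bricmont--El Mellouki--Fr\"ohlich~\cite{BEF}; see~\cite{MP} for its history. Uniqueness for almost every field goes back to Lebowitz--Martin-L\"of~\cite{LM}. The absence of minority percolation in the planar Ising model is due to Coniglio--Nappi--Peruggi--Russo~\cite{CNPR}. The monotonicity of absolute heights for super-Gaussian interactions was found by Lammers--Ott~\cite{LO}.

As in~\cite{MP}, exponential decay at all temperatures comes from the OSSS inequality~\cite{OSSS}, by the method of Duminil-Copin--Raoufi--Tassion~\cite{DRT}. Gunaratnam--Krachun--Panagiotis~\cite{GKP} extended this inequality to weakly monotonic measures on vertex and edge variables, with a term for each vertex and each edge, and this is the form adapted in~\cite{MP}. Panagiotis--Veitch~\cite{PV} obtained a form with edge terms only and applied it to quadratic interactions. The form used here has vertex terms only.

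\subsection{Main results}

Fix integers $d\ge2$ and $S\ge1$, an inverse temperature $\beta>0$ and $\rho\in\R$. The formal Hamiltonian is
\begin{equation}\label{eq:H}
\beta\sum_{\{x,y\}\in\E(\Z^d)}W(\sigma_x-\sigma_y)+\rho\sum_{x\in\Z^d}\sigma_x^2,
\qquad \sigma\in\{-S,\dots,S\}^{\Z^d},
\end{equation}
where $\E(\Z^d)$ is the set of nearest neighbor edges. Throughout, $W\colon\{-2S,\dots,2S\}\to\R$ is even, $W(0)=0$, and $W$ is convex, that is,
\[
W^{(2)}(n):=W(n+1)-2W(n)+W(n-1)\ge0 .
\]
A measure $\mu$ has \emph{exponential decay of correlations with constants $c_1,c_2>0$} if all local functions $f,g$ satisfy
\[
|\Cov_\mu(f,g)|\le\|f\|_\infty\|g\|_\infty\,c_1^{|\supp f|+|\supp g|}\,e^{-c_2\dist(\supp f,\supp g)} .
\]
In each theorem, $\rho_*$ depends only on $d,S,\beta,W$. We begin with low temperatures, where \cite[Theorem 1.3]{MP} has $4$ in place of our constant $2$.

\begin{theorem}[Low temperature]\label{thm:low}
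Suppose that $\beta W(1)>\frac{2\ln(8d)}{d}$. There is $\rho_*>0$ such that for all $\rho>-\rho_*$ the Gibbs measure is unique and has exponential decay of correlations, with $c_1=c_1(d,S,\beta,W)$ and $c_2=\beta W(1)-\frac{2\ln(8d)}{d}$.
\end{theorem}

The two principal results concern all temperatures. The first is \cite[Theorem 1.5]{MP}.

\begin{theorem}[Two dimensions]\label{thm:2d}
Let $d=2$ and $\beta>0$. There is $\rho_*>0$ such that for all $\rho>-\rho_*$ the Gibbs measure is unique and has exponential decay of correlations, with $c_1=2$ and $c_2=c_2(S,\beta,\rho,W)$.
\end{theorem}

For the second, let $W$ be even and convex on all of $\Z$. It is \emph{super-Gaussian} if $W^{(2)}$ is non-increasing on $\{0,1,\dots\}$. It is a \emph{mixture of Gaussians} if for each $\beta>0$ some finite measure $\psi$ on $[0,\infty)$ satisfies
\begin{equation}\label{eq:mixture}
e^{-\beta W(n)}=\int e^{-an^2/2}\,\mathrm d\psi(a),\qquad n\in\Z .
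\end{equation}

\begin{theorem}[Mixtures of Gaussians]\label{thm:mix}
Let $d\ge2$ and $\beta>0$, and suppose that $W$ is super-Gaussian and a mixture of Gaussians. There is $\rho_*>0$ such that for all $\rho>-\rho_*$ the Gibbs measure is unique and has exponential decay of correlations, with $c_1=2$ and $c_2=c_2(d,S,\beta,\rho,W)$.
\end{theorem}

This contains \cite[Theorem 1.6]{MP}, where the decay statement also requires $W$ to be strictly convex or equal to $|n|$. We do not revisit the high temperature case, which follows from Dobrushin's criterion, nor the results of~\cite{MP} on non-uniqueness and on other spin spaces.

\subsection{Organization of the paper and proof ideas}

Section~\ref{sec:prelim} recalls the classical tools. No result of~\cite{MP} is used. Section~\ref{sec:criteria} reduces the theorems to bounds on the magnetization and the two-point function, and bounds these by connection probabilities. Section~\ref{sec:sharp} shows that connection probabilities decay exponentially if they still tend to zero after a small upward tilt of the single-site weights. This one criterion serves for both Theorems~\ref{thm:2d} and~\ref{thm:mix}. The OSSS inequality behind it is proved in full in Appendix~\ref{app}.

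Section~\ref{sec:dom} proves the comparison with the minimal state of the symmetric model. Theorem~\ref{thm:2d} then follows from Zhang's argument, which is also used in~\cite{MP}, and Theorem~\ref{thm:low} from the ordinary Peierls argument. The comparison replaces the two edge representations used for these theorems in~\cite{MP}, the estimate on clusters attached to the boundary \cite[Lemma 5.2]{MP}, and the cluster coloring argument \cite[Lemma 5.4]{MP}.

Section~\ref{sec:mix} proves Theorem~\ref{thm:mix}. As in \cite[Section 6.1]{MP}, which follows an idea of D'Alimonte and Lammers, uniqueness comes from a comparison with a massive unconfined field. We make the comparison at zero boundary condition, so that the boundary condition only has to be changed in the model with bounded heights, where this is trivial. For exponential decay, the required tilt is just a decrease of $\rho$. This replaces the generalized dilute random cluster measures and the comparisons between them in \cite[Sections 4.3 and 6.2, Appendix B]{MP}.

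\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Gibbs measures}

Distances in $\Z^d$ are measured in the supremum norm $|\cdot|$. A \emph{box} is a set $B_n(x)=\{y:|y-x|\le n\}$. We put $\partial B_n(x)=\{y:|y-x|=n\}$ and $B_n=B_n(0)$. For finite $\Lambda\subset\Z^d$, let $\E^b(\Lambda)$ and $\dext\Lambda$ be the sets of edges with at least one, respectively exactly one, endpoint in $\Lambda$. A site $x$ is \emph{positive} if $\sigma_x\ge1$, and $\pconn$ denotes connection by a nearest neighbor path of positive sites. We write $\st$ for stochastic domination.

We add a magnetic field $h\in\R$ to~\eqref{eq:H}. On configurations equal to $\eta$ outside $\Lambda$, let
\begin{equation}\label{eq:mu}
\mu^\eta_{\Lambda;h}(\sigma)=\frac1{Z^\eta_{\Lambda;h}}\exp\Big(-\beta\sum_{\{x,y\}\in\E^b(\Lambda)}W(\sigma_x-\sigma_y)-\sum_{x\in\Lambda}(\rho\sigma_x^2-h\sigma_x)\Big).
\end{equation}
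A Gibbs measure is a measure with these conditional laws. The superscripts $+$, $-$, $0$ stand for the maximal, minimal and zero boundary conditions. We omit $h$ when $h=0$.

\subsection{Preliminaries}

\begin{theorem}[Holley's criterion {\cite[Theorem 4.8]{GHM}}]
Let $\Lambda$ be finite, let $I,I'\subset\Z$ be intersecting finite intervals, and let $P,P'$ be strictly positive probability measures on $I^\Lambda$ and $(I')^\Lambda$. Suppose that, for every $x\in\Lambda$ and all configurations $\eta\le\eta'$ on $\Lambda\setminus\{x\}$, the $P$-law of the value at $x$ given $\eta$ is dominated by its $P'$-law given $\eta'$. Then $P\st P'$.
\end{theorem}

By convexity of $W$, the law of one height given the others is stochastically non-decreasing in them. This has the following standard consequences, for any finite interval of heights; see \cite[Section 4]{GHM}. The measures $\mu^\eta_{\Lambda;h}$ satisfy the FKG inequality and increase with $\eta$ and $h$. As $\Lambda\uparrow\Z^d$, the measures $\mu^+_{\Lambda;h}$ decrease to a Gibbs measure $\mu^+_h$, and the $\mu^-_{\Lambda;h}$ increase to a Gibbs measure $\mu^-_h$. Both limits satisfy the FKG inequality, are invariant under all lattice symmetries and are ergodic. Every Gibbs measure lies between them. In particular, if $\mu^+_h(\sigma_0)=\mu^-_h(\sigma_0)$, then the Gibbs measure is unique and is the limit of $\mu^\eta_{\Lambda;h}$ for every $\eta$.

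\begin{theorem}[Burton--Keane \cite{BK}]
Consider a translation invariant site percolation on $\Z^d$ in which the conditional probability that a site is open, given all other sites, is bounded away from $0$ and $1$. Almost surely it has at most one infinite open cluster.
\end{theorem}

The last tool is needed only in Section~\ref{sec:mix}.

\begin{theorem}[Griffiths' inequalities {\cite[Section 3.8]{FV}}]\label{thm:griffiths}
Consider an Ising model on a finite set, with plus boundary condition and couplings in $[0,\infty]$. The expectation of a polynomial in the spins with non-negative coefficients is non-decreasing in the coefficients and in the couplings.
\end{theorem}

\section{Criteria for uniqueness and exponential decay}\label{sec:criteria}

The two-point function controls all correlations, as observed by Lebowitz~\cite{Leb}. We use the argument of Newman~\cite{New}.

\begin{lemma}\label{lem:two-point}
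If $\mu^+(\sigma_0)\le0$, there is a unique Gibbs measure $\mu$. Suppose moreover that $\mu(\sigma_0\sigma_x)\le Ce^{-c|x|}$ for all $x$, where $C\ge1$ and $c>0$. Then $\mu$ has exponential decay of correlations with constants $(4C,c)$, and also with constants $(2,\alpha c)$, where $\alpha=1/\log_2(4C)$.
\end{lemma}

\begin{proof}
Uniqueness follows from $-\mu^+(\sigma_0)=\mu^-(\sigma_0)\le\mu^+(\sigma_0)$. Let $f,g$ be non-constant local functions with $\|f\|_\infty=\|g\|_\infty=1$, and put $F=2\sum_{x\in\supp f}\sigma_x$ and $G=2\sum_{y\in\supp g}\sigma_y$. The functions $F\pm f$ and $G\pm g$ are non-decreasing, so by FKG
\[
2\Cov(F,G)-2\Cov(f,g)=\Cov(F+f,G-g)+\Cov(F-f,G+g)\ge0 .
\]
The same holds for $-f$. Hence
\[
|\Cov(f,g)|\le\Cov(F,G)\le4C\,|\supp f|\,|\supp g|\,e^{-c\dist(\supp f,\supp g)},
\]
which gives the first pair of constants. Since also $|\Cov(f,g)|\le1$, we may raise the right side to the power $\alpha\in(0,1)$. This gives the second pair.
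\end{proof}

\begin{lemma}\label{lem:positive}
If $\mu^+(0\pconn\partial B_n)\to0$, then $\mu^+(\sigma_0)\le0$, and the unique Gibbs measure satisfies $\mu(\sigma_0\sigma_x)\le2S^2\mu(0\pconn\partial B_{|x|})$.
\end{lemma}

\begin{proof}
Work under $\mu^\eta_\Lambda$. Let $A\subset\Z^d$ contain all sites outside $\Lambda$ at which $\eta\ge1$, and let $\mathcal C$ be the union of the positive clusters meeting $A$. Reveal $\mathcal C$ and the heights on $A$, on $\mathcal C$ and on the neighbors of $\mathcal C$. Let $D$ be the unrevealed part of $\Lambda$. All heights outside $\mathcal C\cup D$ are $\le0$, including those on the outer boundary of $D$. By the Markov property, the conditional law in $D$ is therefore dominated by the symmetric measure $\mu^0_D$. Thus the conditional mean of each $\sigma_y$ is at most $S\,\I_{y\in\mathcal C}$.

Taking $\eta\equiv S$ and $A=\Lambda^c$ gives $\mu^+_\Lambda(\sigma_0)\le S\mu^+_\Lambda(0\pconn\partial B_n)$ for $B_n\subset\Lambda$. Let $\Lambda\uparrow\Z^d$ and then $n\to\infty$ to get the first claim. Taking $\eta\equiv0$ and $A=\{0\}$, and using the symmetry $\sigma\mapsto-\sigma$, gives
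\[
\mu^0_\Lambda(\sigma_0\sigma_x)=2\mu^0_\Lambda\big(\max(\sigma_0,0)\,\sigma_x\big)\le2S^2\mu^0_\Lambda(0\pconn\partial B_{|x|}).
\]
By uniqueness, $\mu^0_\Lambda\to\mu$.
\end{proof}

\section{A sharpness criterion for percolation models}\label{sec:sharp}

In this section a configuration $X$ on a graph $(V,E)$ assigns an integer $X_x\in\{s_0,\dots,S\}$ to each vertex and a bit $X_e\in\{0,1\}$ to each edge. Here $s_0\le0$ is fixed. We write $\conn$ for connection by an \emph{open} path, meaning one with $X\ge1$ on all its vertices and edges. All measures are finitely supported, and we condition only on events of positive probability. The following notion is a variant of that in~\cite{GKP}.

\begin{definition}
A set $A\subset V\cup E$ is \emph{admissible} if it contains the endpoints of each of its edges. A measure $\pi$ is \emph{weakly monotonic} if, for all admissible $A$ and all $i\notin A$, the law of $X_i$ given $X_A$ is stochastically non-decreasing in $X_A$. A vertex $x$ is \emph{removable} if the event $N_x=\{X_x=s_0\}$ has positive probability and $X_e$ is almost surely constant on $N_x$ for each edge $e$ at $x$.
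\end{definition}

Let $\pi$ be weakly monotonic. Sampling the remaining coordinates one at a time, vertices first, shows that
\begin{equation}\label{eq:cond}
\pi(f\mid X_A)\text{ is non-decreasing in $X_A$, for $A$ admissible and $f$ non-decreasing.}
\end{equation}

An \emph{exploration} of a finite graph visits the vertices in an order $x_1,x_2,\dots$. At step $k$ it reveals $X$ at $x_k$ and on the edges joining $x_k$ to earlier vertices. The choice of the next vertex, and the decision to stop, depend only on what has been revealed. It \emph{determines} $f$ if the value of $f$ is known when it stops.

\begin{lemma}[OSSS inequality with vertex terms]\label{lem:osss}
Let $\pi$ be a weakly monotonic measure on a finite graph with all vertices removable, and let $f$ be the indicator of an increasing event. Consider an exploration which determines $f$, and let $\delta_x$ be the probability that it visits $x$. Then
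\[
\Var_\pi(f)\le\sum_{x\in V}\delta_x\,\big[\pi(f)-\pi(f\mid N_x)\big].
\]
\end{lemma}

The proof is in Appendix~\ref{app}. We apply the lemma as in \cite[Section 3]{DRT}.

\begin{proposition}\label{prop:sharp}
Let $T>0$. Suppose that measures $\pi_{B;t}$ on configurations on $\Z^d$ are given for all boxes $B$ and all $t\in[0,T]$, and that
\begin{enumerate}[label=(\alph*)]
\item $\pi_{B;t}$ is weakly monotonic, and each $x\in B$ is removable, with $\pi_{B;t}(N_x)\ge c_0$ for a fixed $c_0>0$;
\item translating $B$ translates $\pi_{B;t}$, and $\pi_{B';t}\st\pi_{B;t}$ whenever $B\subset B'$;
\item $\pi_{B;t}\propto\exp\big(t\sum_{x\in B}u(X_x)\big)\,\pi_{B;0}$ for a fixed strictly increasing $u\colon\{s_0,\dots,S\}\to\Z$.
\end{enumerate}
Put $\theta_n(t)=\pi_{B_{2n};t}(0\conn\partial B_n)$ for $n\ge1$. If $\theta_n(T)\to0$, then $\theta_n(0)$ decays exponentially in $n$.
\end{proposition}

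\begin{proof}
Set $\theta_0=1$ and $\Sigma_n=\sum_{j<n}\theta_j$. Let $\pi=\pi_{B_{2n};t}$ and $f=\I_{0\conn\partial B_n}$. Both $\pi(f\mid X_x)$ and $u(X_x)+\I_{N_x}$ are non-decreasing functions of $X_x$, so they are non-negatively correlated. Hence, for $x\in B_{2n}$,
\begin{equation}\label{eq:influence}
\Cov(f,u(X_x))\ge-\Cov(f,\I_{N_x})\ge c_0\big[\pi(f)-\pi(f\mid N_x)\big]\ge0 .
\end{equation}
By (c), the left sides sum to $\theta_n'(t)$. In particular $\theta_n$ and $\Sigma_n$ are non-decreasing in $t$.

For $1\le k\le n$, explore $B_n$ as follows. Visit $\partial B_k$, and then keep visiting new neighbors of vertices already known to be joined to $\partial B_k$ by an open path, for as long as possible. This determines $f$. A vertex $x\notin\partial B_k$ is visited only if it has a neighbor $y\in B_n$ with $y\conn\partial B_k$. Let $j=\lfloor|k-|y||/2\rfloor<n$. Since $B_{2j}(y)\subset B_{2n}$, (b) gives $\pi(y\conn\partial B_k)\le\theta_j$. For fixed $y$, each $j$ arises from at most four values of $k$. The average of $\delta_x$ over $k$ is therefore at most $(8d+1)\Sigma_n/n$. Lemma~\ref{lem:osss}, applied to the marginal of $\pi$ on $B_n$, and~\eqref{eq:influence} give
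\[
\theta_n(1-\theta_n)\le\frac{(8d+1)\Sigma_n}{c_0n}\,\theta_n' .
\]
Choose $n_0\ge1$ with $\theta_n(T)\le\frac12$ for $n\ge n_0$. Then, for some $c>0$,
\begin{equation}\label{eq:diff}
\theta_n'\ge c\,n\,\theta_n/\Sigma_n\qquad\text{on $[0,T]$, for all $n\ge n_0$.}
\end{equation}

Since $\theta_k/\Sigma_k\ge\ln(\Sigma_{k+1}/\Sigma_k)$, we get $\sum_{k=n_0}^{n-1}\theta_k'/k\ge c\ln(\Sigma_n/n_0)$. Put $\varepsilon=T/3$ and integrate over $[2\varepsilon,T]$:
\[
c\,\varepsilon\ln\frac{\Sigma_n(2\varepsilon)}{n_0}\le\sum_{k=n_0}^{n-1}\frac{\theta_k(T)}k=o(\ln n).
\]
Thus $\Sigma_n(2\varepsilon)\le\sqrt n$ for large $n$. Integrating~\eqref{eq:diff} also gives $\theta_n(t-\varepsilon)\le e^{-c\varepsilon n/\Sigma_n(t)}$. With $t=2\varepsilon$ this shows that $\Sigma_n(\varepsilon)$ is bounded, and with $t=\varepsilon$ it then proves the claim.
\end{proof}

\section{Stochastic domination by a minimal state}\label{sec:dom}

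Define $\nu^\eta_\Lambda$ by~\eqref{eq:mu} with $h=\rho$ and with heights restricted to $\{-S+1,\dots,S\}$. Its single-site weight is $e^{\rho s(1-s)}$, so the model is invariant under the reflection $\sigma\mapsto1-\sigma$. The reflection exchanges its minimal and maximal Gibbs measures $\nu^-\st\nu^+$.

\begin{proposition}\label{prop:dom}
Let $d\ge2$ and $\beta>0$. There is $\rho_*>0$ such that for each $\rho>-\rho_*$ there is $h>0$ with
\[
\mu^+\st\mu^+_h\st\nu^- .
\]
\end{proposition}

\begin{proof}
Consider the finitely many inequalities
\begin{equation}\label{eq:strict}
\mu^\eta_{\{0\};h}(\sigma_0\ge s)<\nu^\eta_{\{0\}}(\sigma_0\ge s),
\end{equation}
where $s$ and the values of $\eta$ at the neighbors of $0$ range over $\{-S+1,\dots,S\}$. They hold when $h=0$ and $\rho\ge0$. Indeed, the law on the right is then obtained from the law on the left by conditioning on $\sigma_0\ne-S$, which strictly increases these probabilities, and tilting by $e^{\rho\sigma_0}$, which does not decrease them.

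By continuity, there is $\rho_*>0$ such that~\eqref{eq:strict} holds for $h=0$ and all $\rho>-\rho_*$. Fix such a $\rho$. By continuity again, \eqref{eq:strict} holds for all $h$ in some interval $[0,h_0]$ with $h_0>0$. Its left side is non-decreasing in $\eta$, so Holley's criterion gives $\mu^-_{\Lambda;h}\st\nu^-_\Lambda$. Hence $\mu^-_h\st\nu^-$ for all $h\in[0,h_0]$.

It remains to see that $\mu^+_h=\mu^-_h$ for some $h\in(0,h_0]$. For any box $\Lambda$,
\[
\frac{\mathrm d}{\mathrm dh}\ln\frac{Z^+_{\Lambda;h}}{Z^-_{\Lambda;h}}
=\sum_{x\in\Lambda}\big[\mu^+_{\Lambda;h}(\sigma_x)-\mu^-_{\Lambda;h}(\sigma_x)\big]
\ge|\Lambda|\,\big[\mu^+_h(\sigma_0)-\mu^-_h(\sigma_0)\big]\ge0,
\]
while $|\ln(Z^+_{\Lambda;h}/Z^-_{\Lambda;h})|\le\beta W(2S)|\dext\Lambda|$. Integrate over $[0,h_0]$, divide by $|\Lambda|$ and let $\Lambda\uparrow\Z^d$. It follows that $\mu^+_h(\sigma_0)=\mu^-_h(\sigma_0)$, and hence $\mu^+_h=\mu^-_h$, for almost every $h\in[0,h_0]$.
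\end{proof}

\begin{remark}
The bounds of \cite[Theorem 1.8]{MP} follow as well. Integrating~\eqref{eq:strict} at $h=0$ against $\nu^-$, and using $\mu^+\st\nu^-$, gives $\mu^+(\sigma_0\ge s)<\nu^-(\sigma_0\ge s)$ for $-S<s\le S$. Since $\nu^-$ is dominated by its reflection, $\mu^+(\sigma_0)<\frac12$ and $\mu^+(\sigma_0\ge1)<\frac12$.
\end{remark}

In the rest of this section, $\rho>-\rho_*$ and $h>0$ are as in Proposition~\ref{prop:dom}.

\subsection{Two dimensions at all temperatures}

\begin{lemma}\label{lem:zhang}
If $d=2$, then $\nu^-(0\pconn\partial B_n)\to0$.
\end{lemma}

\begin{proof}
This is a form of Zhang's argument \cite[Section 11.3]{Gri}. Let $H_n$ be the event that a positive path crosses $B_n$ from left to right. By reflection of the heights and rotation of the lattice, $\nu^+(H_n)$ equals the $\nu^-$-probability that a path of heights $\le0$ crosses $B_n$ from top to bottom. Such a path excludes $H_n$. Thus $\nu^-(H_n)\le\nu^+(H_n)\le1-\nu^-(H_n)$, and $\nu^-(H_n)\le\frac12$.

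Suppose the lemma fails. By ergodicity and the Burton--Keane theorem, $\nu^-$-almost surely there is exactly one infinite positive cluster. The probability $\varepsilon_k$ that it misses $B_k$ tends to $0$. For $n>k$ and each side of $B_n$, consider the event that no positive path in $B_n$ joins $B_k$ to that side. These four decreasing events are equally likely, and their intersection has probability at most $\varepsilon_k$. By FKG, each has probability at most $\varepsilon_k^{1/4}$. Moreover, almost surely for all large $n$, all sites of $B_k$ joined to $\partial B_n$ by positive paths belong to the infinite cluster and are joined to each other inside $B_n$. Hence $\liminf_n\nu^-(H_n)\ge1-2\varepsilon_k^{1/4}$, a contradiction for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
Apply Proposition~\ref{prop:sharp} to $\pi_{B;t}=\mu^+_{B;t}$, with $X_x=\sigma_x$, $X_e\equiv1$, $s_0=-S$, $u(s)=s$ and $T=h$. Its hypotheses hold by monotonicity in the boundary condition and because single-site conditional probabilities are bounded below. For every $k$,
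\[
\limsup_{n\to\infty}\theta_n(h)\le\mu^+_h(0\pconn\partial B_k)\le\nu^-(0\pconn\partial B_k),
\]
so $\theta_n(h)\to0$ by Lemma~\ref{lem:zhang}. Therefore $\mu^+(0\pconn\partial B_n)\le\theta_n(0)$ decays exponentially. Lemmas~\ref{lem:positive} and~\ref{lem:two-point} complete the proof.
\end{proof}

\subsection{All dimensions at low temperatures}

We use the contour count of Balister--Bollob\'as \cite[Theorem 6]{BB}, in the same form as~\cite{MP}: there are at most $(8d)^{2k/d}$ finite sets $V\ni0$ with $|\dext V|=k$ such that $V$ and $\Z^d\setminus V$ are both connected.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Work under $\nu^-_\Lambda$ for a box $\Lambda$, and suppose that $0\pconn\partial B_n$. Filling the holes of the positive cluster of $0$ gives a set $V\subset\Lambda$ as above, with $|\dext V|\ge n$, such that
\begin{equation}\label{eq:contour}
\sigma_x\ge1\text{ and }\sigma_y\le0\qquad\text{for all neighbors $x\in V$, $y\notin V$.}
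\end{equation}
Fix $V$ and reflect the heights in $V$ about $\frac12$. This injective map changes only the weights of the edges in $\dext V$. Under~\eqref{eq:contour} each of these edges satisfies $|1-\sigma_x-\sigma_y|\le\sigma_x-\sigma_y-1$, so by convexity its energy drops by at least $W(1)$. Thus~\eqref{eq:contour} has probability at most $e^{-\beta W(1)|\dext V|}$. Summing over $V$ and letting $\Lambda\uparrow\Z^d$, we get
\[
\mu^+(0\pconn\partial B_n)\le\nu^-(0\pconn\partial B_n)\le\frac{e^{-c_2n}}{1-e^{-c_2}},
\]
with $c_2$ as in the theorem. Now apply Lemmas~\ref{lem:positive} and~\ref{lem:two-point}.
\end{proof}

\section{All dimensions for mixtures of Gaussians}\label{sec:mix}

Let $W$ be as in Theorem~\ref{thm:mix}. We may assume that $W(2S)>0$, since otherwise the heights are independent.

\subsection{Absolute values, signs and edges}

Let $\sigma$ have law $\mu^0_\Lambda$ or $\mu^+_\Lambda$ for a box $\Lambda$. Write $\sigma_x=\kappa_x\varphi_x$ with $\varphi_x=|\sigma_x|$ and $\kappa_x=\pm1$. We take $\kappa=1$ outside $\Lambda$, and use independent fair signs at the zeros of $\sigma$ in $\Lambda$. The weight of an edge $\{x,y\}$ is $\exp\big(K(\varphi_x,\varphi_y)+\kappa_x\kappa_yJ(\varphi_x,\varphi_y)\big)$, where
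\[
J(a,b)=\tfrac\beta2\big[W(a+b)-W(a-b)\big],\qquad K(a,b)=-\tfrac\beta2\big[W(a+b)+W(a-b)\big].
\]
Let $\Delta_1,\Delta_2$ denote forward differences in $a$ and $b$. For $a,b\ge0$, convexity and the super-Gaussian property give
\begin{equation}\label{eq:JK}
\begin{aligned}
\Delta_2\Delta_1J(a,b)&=\tfrac\beta2\big[W^{(2)}(a-b)+W^{(2)}(a+b+1)\big]\ge0,\\
\Delta_2\Delta_1K(a,b)&=\tfrac\beta2\big[W^{(2)}(a-b)-W^{(2)}(a+b+1)\big]\ge0.
\end{aligned}
\end{equation}
As $J$ is symmetric and vanishes when $ab=0$, it is non-negative and non-decreasing in each variable. So given $\varphi$, the signs form a ferromagnetic Ising model whose couplings increase with $\varphi$.

We add the Edwards--Sokal edge variables $\omega$ of this Ising model~\cite{ES}. Given $(\varphi,\kappa)$, each edge $\{x,y\}\in\E^b(\Lambda)$ is independently open with probability $(1-e^{-2J(\varphi_x,\varphi_y)})\I_{\kappa_x=\kappa_y}$. All other edges are declared open. Then $X=(\varphi,\omega)$ is a configuration as in Section~\ref{sec:sharp}, with $s_0=0$. The next lemma contains the monotonicity of $\varphi$ due to Lammers--Ott~\cite{LO}, whose proof also uses the Ising model of the signs.

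\begin{lemma}\label{lem:monotone}
For all $S\ge1$ and $\rho\in\R$, the law of $(\varphi,\omega)$ is weakly monotonic.
\end{lemma}

\begin{proof}
Condition on $X_A$ for an admissible $A$, and let $F=A\cap\E^b(\Lambda)$ and $\xi=\omega_F$. A closed edge of $F$ has weight $e^{K-J}$, and an open one has weight $2e^K\sinh(J)\I_{\kappa_x=\kappa_y}$. Apart from the indicators these are constants, because $A$ is admissible. Hence the conditional law of $\varphi$ is proportional to a product of positive single-site weights times
\[
Z(\varphi,\xi)=\sum_\kappa\prod_{\substack{\{x,y\}\in F\\ \xi_{xy}=1}}\I_{\kappa_x=\kappa_y}\prod_{\{x,y\}\in\E^b(\Lambda)\setminus F}e^{K(\varphi_x,\varphi_y)+\kappa_x\kappa_yJ(\varphi_x,\varphi_y)} .
\]
Let $\langle\cdot\rangle_{\varphi,\xi}$ be the corresponding Ising expectation. Its couplings are $J(\varphi_x,\varphi_y)$ off $F$ and $0$ or $\infty$ on $F$, so they are non-decreasing in $(\varphi,\xi)$. No edge at a vertex $x\in\Lambda\setminus A$ lies in $F$, and so
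\[
\frac{Z(\varphi+\I_x,\xi)}{Z(\varphi,\xi)}=\Big\langle\prod_{y\sim x}e^{\Delta_1K(\varphi_x,\varphi_y)}\big[\cosh\Delta_1J(\varphi_x,\varphi_y)+\kappa_x\kappa_y\sinh\Delta_1J(\varphi_x,\varphi_y)\big]\Big\rangle_{\varphi,\xi}.
\]
By~\eqref{eq:JK}, the coefficients of this polynomial in $\kappa$ are non-negative and non-decreasing in $(\varphi_y)_{y\ne x}$. By Theorem~\ref{thm:griffiths}, the ratio is non-decreasing in $(\varphi_y)_{y\ne x}$ and $\xi$. The single-site conditional laws of $\varphi$ are thus ordered by likelihood ratio, and hence stochastically. Holley's criterion shows that the law of $\varphi$ given $X_A$ is stochastically non-decreasing in $X_A$. This proves the required property for vertices.

An edge $\{x,y\}\in\E^b(\Lambda)\setminus F$ is open, given $(\varphi,\xi)$, with probability $\frac12(1-e^{-2J(\varphi_x,\varphi_y)})\langle1+\kappa_x\kappa_y\rangle_{\varphi,\xi}$. This is non-decreasing in $(\varphi,\xi)$, and averaging over $\varphi$ proves the property for edges.
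\end{proof}

\subsection{Uniqueness of the Gibbs measure}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:mix}]
For $M>S$ and $R\in(0,1]$, let $\zeta_M$ be the measure $\mu^0_\Lambda$ with $(S,\rho)$ replaced by $(M,R)$. Under $\zeta_M$, consider a site $x$ whose neighbors have heights in $[-S,S]$. The height $S+1$ has weight at least $e^{-(S+1)^2-2d\beta W(2S+1)}$, and the heights in $[-S,S]$ have total weight at most $2S+1$. So the conditional probability that $\varphi_x>S$ is at least some $\delta=\delta(d,S,\beta,W)>0$. Fix $R$ with $(1-\delta)e^{2RS^2}\le1$, set $\rho_*=R$, and let $\rho>-\rho_*$.

We claim that $\varphi$ is stochastically smaller under $\mu^0_\Lambda$ than under $\zeta_M$. By Holley's criterion and Lemma~\ref{lem:monotone} for $\zeta_M$, it suffices to compare the respective conditional laws $P$ and $P'$ of $\varphi_x$, given the \emph{same} absolute values in $\{0,\dots,S\}$ at the other sites. The law $P'(\cdot\mid\varphi_x\le S)$ is $P$ tilted by $e^{(\rho-R)\varphi_x^2}$. For $\rho\ge R$ the tilt is non-decreasing, and for $|\rho|<R$ the resulting density is at most $e^{2RS^2}$. In both cases, for $a\le S$,
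\[
P'(\varphi_x\le a)\le(1-\delta)\,e^{2RS^2}P(\varphi_x\le a)\le P(\varphi_x\le a),
\]
which proves the claim.

Let $h>0$ and $m(\sigma)=\sum_{x\in\Lambda}\sigma_x$. The conditional mean of $e^{hm}=\prod_{x\in\Lambda}(\cosh h\varphi_x+\kappa_x\sinh h\varphi_x)$ given $\varphi$ is the same function of $\varphi$ for both measures. It is non-decreasing by Theorem~\ref{thm:griffiths}. This gives the first inequality in
\begin{equation}\label{eq:gauss}
\mu^0_\Lambda(e^{hm})\le\lim_{M\to\infty}\zeta_M(e^{hm})\le e^{h^2|\Lambda|/(4R)} .
\end{equation}

The second is a known Gaussian bound~\cite{FP,AHPS}, whose proof we include. By~\eqref{eq:mixture}, the weight of $\sigma\in\Z^\Lambda$ in the limit $M\to\infty$ is a mixture of functions $e^{-Q(\sigma)}$, where $Q$ is a quadratic form on $\R^\Lambda$ with $Q(s)\ge R\sum_xs_x^2$. Completing the square gives $hm(\sigma)-Q(\sigma)=q-Q(\sigma-z)$, where $z\in\R^\Lambda$ and $q=\max_{\R^\Lambda}(hm-Q)\le h^2|\Lambda|/(4R)$. By Poisson summation, the periodic function $z\mapsto\sum_{\sigma\in\Z^\Lambda}e^{-Q(\sigma-z)}$ has positive Fourier coefficients, so it is largest at $z=0$. Therefore
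\[
\sum_{\sigma\in\Z^\Lambda}e^{hm(\sigma)-Q(\sigma)}\le e^{h^2|\Lambda|/(4R)}\sum_{\sigma\in\Z^\Lambda}e^{-Q(\sigma)},
\]
and integrating over $Q$ proves~\eqref{eq:gauss}.

Finally, Jensen's inequality and a change of boundary condition give
\[
e^{h|\Lambda|\mu^+(\sigma_0)}\le\mu^+_\Lambda(e^{hm})\le e^{2\beta W(2S)|\dext\Lambda|}\,\mu^0_\Lambda(e^{hm}).
\]
Using~\eqref{eq:gauss} and letting $\Lambda\uparrow\Z^d$, we get $\mu^+(\sigma_0)\le h/(4R)$ for every $h>0$. Hence $\mu^+(\sigma_0)\le0$, and Lemma~\ref{lem:two-point} applies.
\end{proof}

\subsection{Exponential decay of correlations}

\begin{proof}[Proof of exponential decay in Theorem~\ref{thm:mix}]
Fix $\rho>-\rho_*$ and $T>0$ with $\rho-T>-\rho_*$. Let $\pi_{B;t}$ be the law of $(\varphi,\omega)$ in the box $B$, with boundary condition $+$ and with $\rho$ replaced by $\rho-t$. We check the hypotheses of Proposition~\ref{prop:sharp}.

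Condition (c) holds with $u(a)=a^2$. Condition (a) follows from Lemma~\ref{lem:monotone}, because $\varphi_x=0$ closes all edges at $x$ and has probability bounded below. For (b), let $B\subset B'$. Condition $\pi_{B';t}$ on the event that $\varphi=S$ outside $B$ and all edges outside $\E^b(B)$ are open. This event has positive probability, since $J(S,S)>0$. It forces $\kappa=1$ on the connected set $B^c$, so the conditional law is $\pi_{B;t}$. We have conditioned on the maximal values on an admissible set, and so~\eqref{eq:cond} gives $\pi_{B';t}\st\pi_{B;t}$.

Given $(\varphi,\omega)$, the cluster of $B^c$ has sign $+1$ and the other open clusters have independent fair signs. The endpoints of open edges have $\varphi\ge1$. Hence, for the spin model with parameter $\rho-t$,
\[
\mu^+_B(\sigma_0)\ge\pi_{B;t}(0\conn B^c),\qquad \mu^+_B(\sigma_0\sigma_x)\le S^2\,\pi_{B;t}(0\conn x).
\]
At $t=T$, the first inequality and (b) give $\theta_n(T)\le\mu^+_{B_{n-1}}(\sigma_0)$, which tends to $0$ by uniqueness at $\rho-T$. So $\theta_n(0)$ decays exponentially. At $t=0$, the second inequality and (b) give $\mu^+(\sigma_0\sigma_x)\le S^2\theta_{|x|}(0)$ for $x\ne0$. Lemma~\ref{lem:two-point} completes the proof.
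\end{proof}

\appendix
\section{The OSSS inequality with vertex terms}\label{app}

We use the interpolation of \cite[Section 2]{DRT}, together with the remark made there that consecutive configurations can be compared with a conditioned sample. The additional point is to resample a vertex together with its edges. Lowering the vertex then erases the effect of the whole step.

\begin{proof}[Proof of Lemma~\ref{lem:osss}]
Let $N=|V|$. Given an ordering $\mathbf x=(x_1,\dots,x_N)$ of $V$ and blocks $u_1,\dots,u_N\in(0,1)^N$, construct a configuration $\Phi_\pi(\mathbf x,u)$ as follows. At step $k$, assign a value to $x_k$ and then, one by one, to the edges joining $x_k$ to earlier vertices. Each value is the quantile of its conditional $\pi$-law, given all values assigned so far, at the level given by the next entry of $u_k$.

Suppose that $(\mathcal G_k)_{k\ge0}$ is a filtration, that $x_k$ is $\mathcal G_{k-1}$-measurable, and that $u_k$ is uniform, $\mathcal G_k$-measurable and independent of $\mathcal G_{k-1}$. Then
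\begin{equation}\label{eq:sampling}
\Phi_\pi(\mathbf x,u)\text{ has law $\pi$ given $\mathcal G_0$.}
\end{equation}
Indeed, the conditional $\pi$-mean of any function, given the values assigned in the first $k$ steps, is a martingale in $k$. This holds for any measure in place of $\pi$.

Let $U_1,U_1',\dots,U_N,U_N'$ be independent uniform blocks. Construct $X=\Phi_\pi(\mathbf x,U)$ step by step, letting the exploration of $X$ choose the ordering $\mathbf x$. Let $\tau$ be the step at which the exploration stops, and list the unvisited vertices afterwards in a fixed order. Then $x_k$ and the event $\{k\le\tau\}$ are determined by $U_{<k}$. Keeping this ordering, put
\[
U^k=(U_1',\dots,U_k',U_{k+1},\dots,U_N),\qquad Y^k=\Phi_\pi(\mathbf x,U^k).
\]
By~\eqref{eq:sampling}, $Y^k$ has law $\pi$ given $U_{\le k}$. The event $\{\tau=k\}$, and the value of $f(X)$ on it, are determined by $U_{\le k}$. So $f(Y^\tau)$ is an independent copy of $f(X)=f(Y^0)$, and
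\begin{equation}\label{eq:telescope}
2\Var_\pi(f)=\mathbb E\,|f(Y^0)-f(Y^\tau)|\le\sum_{k=1}^N\mathbb E\big[\I_{k\le\tau}\,|f(Y^{k-1})-f(Y^k)|\big].
\end{equation}

Condition on $U_{<k}$, write $x=x_k$, and let $Z=\Phi_{\pi(\cdot\mid N_x)}(\mathbf x,U^{k-1})$. Under this conditioning $Y^{k-1}$ and $Y^k$ have law $\pi$, and $Z$ has law $\pi(\cdot\mid N_x)$. Since $x$ is removable, step $k$ of the construction of $Z$ does not depend on its block. Hence $Z$ also equals $\Phi_{\pi(\cdot\mid N_x)}(\mathbf x,U^k)$.

We claim that $Z\le Y$ for both $Y=Y^{k-1}$ and $Y=Y^k$. Suppose this holds on the set $A$ of coordinates assigned so far, and let $i$ be the next coordinate. If $i=x$, then $Z_i=s_0\le Y_i$. Otherwise, the law of $X_i$ given $X_A=Y_A$ is a mixture of its laws given $X_A=Y_A$ and $X_x=s$, over the possible values $s\ge s_0$. The set $A\cup\{x\}$ is admissible, so each of these laws dominates the law given $X_A=Z_A$ and $X_x=s_0$. As $Z_i$ and $Y_i$ are quantiles at the same level, $Z_i\le Y_i$. This proves the claim.

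It follows that $|f(Y^{k-1})-f(Y^k)|\le f(Y^{k-1})+f(Y^k)-2f(Z)$. The right side has conditional mean $2[\pi(f)-\pi(f\mid N_x)]$. Insert this in~\eqref{eq:telescope} and use $\sum_k\mathbb P(k\le\tau,\,x_k=x)=\delta_x$.
\end{proof}

\end{document}
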